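# Fully faithful derived Hom functors: a two-object criterion and automatic recollements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a dg $B$-$A$-bimodule. We prove that $\mathbf R\mathrm{Hom}_A(T,-)$ is fully faithful if and only if the counit is invertible at the two objects $A$ and $T$. When $B$ is the derived endomorphism ring of $T$, faithfulness alone forces this functor to be fully faithful, to preserve compact objects, and to belong to a recollement. This removes the compactness condition from the main theorem of Nicolás and Saorín and answers a question of theirs. For algebras over a field and bimodules of cardinality less than $\aleph_\omega$, we show that $\mathbf R\mathrm{Hom}_A(T,-)$ is fully faithful exactly when $T\otimes^{\mathbf L}_A-$ is, and that this fails at $\aleph_\omega$. We also settle their questions about $-\otimes_B^{\mathbf L}T$.

## 1. Introduction

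Let $A,B$ be dg rings and $T$ a dg $B$-$A$-bimodule, for example a complex of bimodules over ordinary rings. No flatness over a ground ring is assumed. Modules are right modules unless stated otherwise. There are adjoint pairs
$$F=-\otimes^{\mathbf L}_BT:\ D(B)\rightleftarrows D(A)\ :G=\mathbf R\mathrm{Hom}_A(T,-),$$
$$F'=T\otimes^{\mathbf L}_A-:\ D(A^{op})\rightleftarrows D(B^{op})\ :G'=\mathbf R\mathrm{Hom}_{B^{op}}(T,-).$$
Let $\eta$ and $\varepsilon$ be the unit and counit of the first pair. We write $\operatorname{thick}(T)$ and $\operatorname{Tria}(T)$ for the thick and localizing subcategories of $D(A)$ generated by $T$. We sometimes impose the hypothesis

$$(*)\qquad \eta_B:B\to\mathbf R\mathrm{Hom}_A(T,T)\text{ is invertible.}$$

For ordinary rings, $(*)$ says that $T_A$ is exceptional and $B\cong\operatorname{End}_{D(A)}(T)$.

### Previous results

Bazzoni, Mantese and Tonolo [BMT] proved that $G$ is fully faithful for a good tilting module. Yang [Y] and Bazzoni–Pavarin [BP] obtained dg versions.

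The main theorem of Nicolás and Saorín [NS1, Theorem 4.18] (see [NS2, Theorem 6.4] for dg categories) shows that, under $(*)$, the following are equivalent:

- **(N1)** $G$ is fully faithful *and preserves compact objects*.
- **(N2)** $A\in\operatorname{thick}(T)$.
- **(N3)** $F$ has a fully faithful left adjoint. Equivalently, there is a recollement with $j^*=F$ and $j_*=G$.
- **(N4)** ${}_BT$ is compact and the unit $A\to G'T$ is invertible.

They ask whether full faithfulness of $G$ alone suffices [NS1, Question 4.26]. Later work, including [BM], [CX] and [PX], takes (N2) or (N4) as a hypothesis.

Without $(*)$, the known general criterion is that $G$ is fully faithful if and only if $\varepsilon_A$ is invertible and $FG$ preserves all coproducts [NS1, Proposition 4.4]. For hereditary $A$ and bounded $T$, one can instead test $\varepsilon$ on all injective modules [NS2, Proposition 7.18].

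To my knowledge, Questions 4.24 and 4.26 of [NS1] have remained open.

### New results

**Theorem A.** *For any dg bimodule $T$, the following are equivalent.*

1. *$G$ is fully faithful.*
2. *$\varepsilon_A$ and $\varepsilon_T$ are invertible.*
3. *$A\in\operatorname{thick}(T)$ and $\varepsilon_T$ is invertible.*

*If $A$ is a ring and $T$ has bounded cohomology, these conditions are also equivalent to full faithfulness of $G$ on $D^b(\operatorname{Mod}A)$.*

**Theorem B.** *Assume $(*)$. Then (N1)–(N4) are equivalent to each of the following.*

1. *$G$ is fully faithful.*
2. *$G$ is faithful.*
3. *$A$ is a direct summand of $FX$ for some $X\in D(B)$.*
4. *(When $A$ is a ring.) The restriction $G:\operatorname{Mod}A\to D(B)$ is faithful.*

Thus Question 4.26 has a positive answer, even with "faithful" in place of "fully faithful".

For example, let $T$ be a module with $\operatorname{Ext}^{>0}_A(T,T)=0$ and let $B=\operatorname{End}_A(T)$. By [NS1, Corollary 5.5], (N2) means that there is an exact sequence $0\to A\to T^0\to\dots\to T^n\to0$ with $T^i\in\operatorname{add}T$. Hence *a tilting module is good if and only if $\mathbf R\mathrm{Hom}_A(T,-)$ is faithful*, a converse to [BMT]. Also, the two statements shown to be equivalent in [NS1, Corollary 5.12] are both true.

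Theorems A and B come from a result on arbitrary compactly generated triangulated categories, Theorem 2.2, which also applies to dg categories and ring spectra.

The next theorem compares left and right modules without any compactness assumption. A *semi-free* dg module is one with a well-ordered homogeneous basis such that the differential of each basis element lies in the span of earlier ones.

**Theorem C.** *Let $A,B$ be rings and $T$ a complex of bimodules.*

1. *If $G$ is fully faithful, so is $F'$.*
2. *Suppose ${}_BT$ has a semi-free resolution with a basis of cardinality $\kappa$, where either $\kappa\le\aleph_0$, or $\kappa<\aleph_\omega$ and $A$ is an algebra over a field. Then the converse of (1) holds if $|A|<\aleph_\omega$. It also holds if $A$ is an Artin algebra and $(*)$ holds.*
3. *Both bounds $\aleph_\omega$ are sharp. There are $\mathbb Q$-algebras and bimodules for which $F'$ is fully faithful and $G$ is not, in each of these cases:*
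   - *(a) $|A|=\aleph_\omega$, $\kappa=\aleph_0$, and $(*)$ holds;*
   - *(b) $A=\mathbb Q$ and $|B|=|T|=\aleph_\omega$.*

The usual construction of semi-free resolutions gives $\kappa\le\max(|B|,|T|,\aleph_0)$. So for algebras over a field with $|A|,|B|,|T|<\aleph_\omega$, the functor $G$ is fully faithful if and only if $F'$ is. I do not know whether the field is needed when $\kappa$ is uncountable.

Finally, call $T$ *self-compact* if it is compact in $\operatorname{Tria}(T)$.

**Theorem D.**

1. *Let $T$ be a bounded complex of projective modules over a ring $A$, with $\operatorname{Hom}_{D(A)}(T,T[p])=0$ for $p>0$. Suppose that*
$$\operatorname{Hom}_{D(A)}(T,T[p])^{(\lambda)}\to\operatorname{Hom}_{D(A)}(T,T^{(\lambda)}[p])$$
*is bijective for all integers $p$ and cardinals $\lambda$. Then $T$ is self-compact.*
2. *Over any field $k$ there are an $8$-dimensional algebra $A$ of global dimension $2$ and a complex $T$ such that $-\otimes_kT:D(k)\to D(A)$ is fully faithful and $H^n(T)\ne0$ for every $n\in\mathbb Z$.*

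Part (1) answers [NS1, Question 4.24(1)] positively. Part (2) answers both parts of [NS1, Question 4.24(2)] negatively.

## 2. The criterion

Write $\mathcal C^c$ for the compact objects of a triangulated category $\mathcal C$. We use two standard facts, both recalled in [NS1, §2].

- A product-preserving exact functor on a compactly generated triangulated category has a left adjoint.
- If an exact functor has both adjoints and one is fully faithful, then so is the other, and the three functors belong to a recollement.

The following lemma is known; see Krause [K, §2]. We include its proof.

**Lemma 2.1.** *Let $\mathcal C$ be compactly generated and let $H:\mathcal C\to\mathrm{Ab}$ be a homological functor preserving coproducts. Every element of $H(X)$ lies in the image of $H(g)$ for some $g:P\to X$ with $P$ compact.*

*Proof.* Let $J$ be the essentially small category of pairs $(P,\zeta)$ with $P\in\mathcal C^c$ and $\zeta\in H(P)$. Its morphisms are the maps preserving the chosen elements.

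The category $J$ is cofiltered. Indeed, finite direct sums give finite products in $J$, and for parallel maps $f,f':(P,\zeta)\to(P',\zeta')$ the element $\zeta$ lifts to the cocone of $f-f'$. Therefore
$$H'(X)=\operatorname{colim}_{(P,\zeta)\in J^{op}}\mathcal C(P,X)$$
is homological and preserves coproducts.

The natural map $H'(X)\to H(X)$, $g\mapsto H(g)\zeta$, is bijective for compact $X$: its inverse sends $\xi$ to the class of $1_X$ at the index $(X,\xi)$. The objects on all of whose shifts it is bijective form a localizing subcategory. Hence it is always bijective. ∎

**Theorem 2.2.** *Let $F:\mathcal C\rightleftarrows\mathcal D:G$ be an adjoint pair of exact functors between compactly generated triangulated categories, with $F$ the left adjoint. Put $\mathcal U=\operatorname{thick}(F\mathcal C^c)$.*

*(a) A compact object of $\mathcal D$ that is a summand of some $FX$ lies in $\mathcal U$. If $G$ is faithful, then $\mathcal D^c\subseteq\mathcal U$.*

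*(b) The following are equivalent:*

- *(i) $G$ is fully faithful;*
- *(ii) $\varepsilon$ is invertible on $\mathcal D^c$ and on $F\mathcal C^c$;*
- *(iii) $\mathcal D^c\subseteq\mathcal U$ and $\varepsilon$ is invertible on $F\mathcal C^c$.*

*(c) Suppose $F$ is fully faithful on $\mathcal C^c$ and $\mathcal D^c\subseteq\mathcal U$. Then $G$ is fully faithful and preserves compact objects, and $F$ has a fully faithful left adjoint.*

*Proof.* For $C\in\mathcal D^c$, apply Lemma 2.1 to $\mathcal D(C,F-)$. It shows that every $v:C\to FX$ factors as
$$C\xrightarrow{\,w\,}FP\xrightarrow{Fg}FX,\qquad P\in\mathcal C^c,\quad g:P\to X.\tag{1}$$

(a) If $v$ is a split monomorphism, so is $w$, and thus $C\in\mathcal U$. If $G$ is faithful, every $\varepsilon_C:FGC\to C$ is an epimorphism. Epimorphisms in a triangulated category split, so the first assertion applies.

(b) Condition (i) means that $\varepsilon$ is invertible everywhere, so it implies (ii). By (a), (ii) implies (iii).

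Assume (iii). The objects at which $\varepsilon$ is invertible form a thick subcategory. It contains $\mathcal U$, and hence $\mathcal D^c$. For $C\in\mathcal D^c$ and $M\in\mathcal D$, we claim that
$$\mathcal D(C,FGM)\to\mathcal D(C,M),\qquad v\mapsto\varepsilon_Mv,$$
has inverse $u\mapsto FG(u)\,\varepsilon_C^{-1}$.

Naturality gives $\varepsilon_M\,FG(u)\,\varepsilon_C^{-1}=u$. Conversely, write $v=F(g)w$ as in (1), with $g:P\to GM$, and put $h=\varepsilon_MF(g)$. By adjunction $g=G(h)\eta_P$, and the triangle identity gives $F(\eta_P)=\varepsilon_{FP}^{-1}$. Therefore
$$v=FG(h)\,\varepsilon_{FP}^{-1}\,w=FG(h)\,FG(w)\,\varepsilon_C^{-1}=FG(\varepsilon_Mv)\,\varepsilon_C^{-1}.$$
This proves the claim. Since the compact objects generate $\mathcal D$, the map $\varepsilon_M$ is invertible.

(c) Let $P$ be compact. By hypothesis $\mathcal C(P',\eta_P)$ is bijective for every compact $P'$. So $\eta_P$ is invertible, and hence so is $\varepsilon_{FP}$. By (b), $G$ is fully faithful. Moreover,
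$$G\mathcal D^c\subseteq G\,\mathcal U\subseteq\operatorname{thick}(GF\mathcal C^c)=\mathcal C^c.$$

Given $C\in\mathcal D^c$, put $P=GC$. Both $P$ and $FP\cong C$ are compact. Thus $\mathcal C(P,-)\to\mathcal D(FP,F-)$ is a morphism of coproduct-preserving homological functors. It is invertible on $\mathcal C^c$, hence everywhere.

It follows that $\mathcal D(C,F-)$ preserves products for every compact $C$, so $F$ preserves products. Therefore $F$ has a left adjoint, which is fully faithful because $G$ is. ∎

**Proof of Theorem A.** Apply Theorem 2.2(b), with $\mathcal D^c=\operatorname{thick}(A)$ and $\mathcal U=\operatorname{thick}(T)$.

For the last assertion, suppose $G$ is fully faithful on $D^b(\operatorname{Mod}A)$. Let $I$ be an injective cogenerator of $\operatorname{Mod}A$ and let $M\in\{A,T\}$. The map
$$\operatorname{Hom}(M,I[n])\to\operatorname{Hom}(GM,GI[n])\cong\operatorname{Hom}(FGM,I[n])$$
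is bijective, and it is $\operatorname{Hom}_A(H^{-n}(\varepsilon_M),I)$. Thus $\varepsilon_M$ is invertible. ∎

**Remark 2.3.** Neither test object can be omitted.

For $A=k\times k$ and $B=T=k\times0$, the map $\varepsilon_T$ is invertible and $\varepsilon_A$ is not.

For $A=\mathbb Z_p$ and $B=T=\mathbb Z_p\times\mathbb Q_p$, the map $\varepsilon_A$ is invertible because $\mathbf R\mathrm{Hom}_{\mathbb Z_p}(\mathbb Q_p,\mathbb Z_p)=0$. However, $FG\mathbb Q_p=\mathbb Q_p^2$.

## 3. Left modules and recollements

In this section we may assume that $T$ is K-projective on each side. To arrange this, choose quasi-isomorphisms of dg rings $\tilde A\to A$ and $\tilde B\to B$ whose sources are degreewise free abelian groups. Replace $T$ by a semi-free resolution over $\tilde B^{op}\otimes_{\mathbb Z}\tilde A$. Every complex of free abelian groups is K-projective, so this resolution is K-projective on each side. Restriction of scalars gives equivalences of derived categories that identify the old and new functors $F,G,F',G'$.

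The following proposition contains Theorem C(1).

**Proposition 3.1.** *For any dg bimodule, if $G$ is fully faithful then so is $F'$.*

*Proof.* Let $E=\operatorname{Hom}^\bullet_A(T,T)$ be the dg endomorphism ring, with its map $B\to E$. The counit $\varepsilon_T$ is the evaluation $E\otimes_BT\to T$, which is therefore a quasi-isomorphism of left dg $E$-modules. By adjunction, restriction gives a bijection
$$\operatorname{Hom}_{D(E^{op})}(T,Y)\xrightarrow{\ \sim\ }\operatorname{Hom}_{D(B^{op})}(T,Y)\tag{2}$$
for every left dg $E$-module $Y$.

The functor $\mathbf R\mathrm{Hom}_A(-,T):D(A)^{op}\to D(E^{op})$ sends $T$ to $E$ and is bijective on graded endomorphisms of $T$. Hence it maps $\operatorname{thick}(T)$ fully faithfully into the compact objects. It sends $A$ to ${}_ET$, and $A\in\operatorname{thick}(T)$ by Theorem A. Thus ${}_ET$ is compact, and right multiplication gives bijections
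$$H^n(A)\xrightarrow{\ \sim\ }\operatorname{Hom}_{D(E^{op})}(T,T[n]).\tag{3}$$

The functor $F'$ factors through $D(E^{op})$. By (2) and compactness of ${}_ET$, the functor $G'F'$ preserves coproducts. By (2) and (3), the unit $1\to G'F'$ is invertible at $A$. It is therefore invertible everywhere. ∎

**Corollary 3.2.** *Conditions (N3) and (N4) are equivalent for every dg bimodule, without assuming $(*)$.*

In [NS1, Theorem 4.6], the implication (N3)⇒(N4) is proved for ordinary algebras with $A$ projective over the ground ring. The implication (N4)⇒(N3) is known.

*Proof.* Assume (N3). Then $G$ is fully faithful, so $A\to G'T$ is invertible by Proposition 3.1.

Let $L$ be left adjoint to $F$. The object $P=LA$ is compact because $F$ preserves coproducts. Put $P^*=\mathbf R\mathrm{Hom}_B(P,B)$. Naturally in $X$,
$$H^0(X\otimes_B^{\mathbf L}P^*)\cong\operatorname{Hom}_{D(B)}(P,X)\cong H^0(X\otimes^{\mathbf L}_BT).$$
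By Yoneda's lemma, this isomorphism is induced by an element
$$u\in H^0(P\otimes_B^{\mathbf L}T)=\operatorname{Hom}_{D(B^{op})}(P^*,T).$$
Taking $X=B[n]$ shows that $u$ is invertible. So ${}_BT$ is compact.

Conversely, assume (N4). The evaluation map
$$GM\otimes_B^{\mathbf L}Y\to\mathbf R\mathrm{Hom}_A(\mathbf R\mathrm{Hom}_{B^{op}}(Y,T),M)$$
is invertible for $Y=B$, hence for every compact $Y$. For $Y=T$, its composite with the map induced by $A\to G'T$ is $\varepsilon_M$. So $G$ is fully faithful. Since ${}_BT$ is compact, $F$ preserves products, and (N3) follows. ∎

**Proof of Theorem B.** Hypothesis $(*)$ says that $F$ is fully faithful on $\operatorname{thick}(B)$.

Clearly (1) implies (2). Condition (2) makes $\varepsilon_A$ a split epimorphism, which gives (3). By Theorem 2.2(a), (3) implies (N2). By Theorem 2.2(c), (N2) implies (N1) and (N3), and each of these implies (1). Corollary 3.2 gives (N3)⇔(N4).

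Now let $A$ be a ring. Condition (2) implies (4). Assume (4), and let $J\subseteq A$ be the image of $H^0(\varepsilon_A)$. Choose $f:A\twoheadrightarrow A/J\hookrightarrow I$ with $I$ injective. Since $\operatorname{Hom}_{D(A)}(X,I)=\operatorname{Hom}_A(H^0X,I)$, we have $f\varepsilon_A=0$. By adjunction $Gf=0$, so $f=0$ and $J=A$. A preimage of $1$ in $H^0(FGA)$ is a section of $\varepsilon_A$, which gives (3). ∎

## 4. The converse below $\aleph_\omega$

In this section and the next, $A$ and $B$ are rings.

An inverse system $(V_i)$ over a directed set $I$ is *pro-zero* if for each $i$ there is $j\ge i$ such that $V_j\to V_i$ is zero. We write $x|_i$ for the image of $x$ under a transition map.

We use the standard properties of $\operatorname{holim}=\mathbf R\!\lim$ for inverse systems of complexes. It preserves cones, is unchanged on passing to a cofinal subset, takes a constant system to its value, and can be computed iteratively on a product of directed sets. We also use Goblot's theorem [Go]: *if $|I|\le\aleph_n$, then $\lim^p_I=0$ for $p>n+1$.*

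Let $\pi:Q\to T$ be a K-projective resolution of ${}_BT$. Suppose that $Q=\bigcup_{i\in I}Q_i$ is a directed union of subcomplexes, each a bounded complex of finitely generated projectives. Define
$$U_i=\operatorname{Hom}^\bullet_{B^{op}}(Q_i,T),\qquad \alpha_i:A\to U_i,\quad\alpha_i(a)(q)=\pi(q)a,\qquad V_i=\operatorname{cone}(\alpha_i).$$
Then $U_i\in\operatorname{thick}(T)$, and $(V_i)$ is an inverse system of complexes of $A$-modules.

**Lemma 4.1.**

*(a) $F'$ is fully faithful if and only if $\operatorname{holim}_i(V_i\otimes_AN)$ is acyclic for every K-projective complex $N$ of left $A$-modules.*

*(b) If $(V_i)$ is pro-zero in $D(A)$, then $G$ is fully faithful.*

*Proof.* (a) Filtered colimits are exact, so $Q$ is the homotopy colimit of the $Q_i$. As complexes of abelian groups,
$$G'F'N\simeq\operatorname{holim}_i\operatorname{Hom}^\bullet_{B^{op}}(Q_i,T\otimes_AN)\cong\operatorname{holim}_i(U_i\otimes_AN).$$
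The unit corresponds to $\operatorname{holim}(\alpha_i\otimes N)$, whose cone is $\operatorname{holim}(V_i\otimes_AN)$.

(b) For K-injective $M$, as complexes of abelian groups,
$$FGM\simeq\operatorname{Hom}^\bullet_A(T,M)\otimes_BQ\cong\operatorname{colim}_i\operatorname{Hom}^\bullet_A(U_i,M).$$
Here $f\otimes q$ corresponds to $u\mapsto\pm f(u(q))$, and the counit corresponds to precomposition with the $\alpha_i$. The cocone of the counit therefore has cohomology groups $\operatorname{colim}_i\operatorname{Hom}_{D(A)}(V_i,M[n])$, which vanish. ∎

The first case of the next lemma is a form of Emmanouil's theorem [E].

**Lemma 4.2.** *Let $(Z_i)_{i\in I}$ be an inverse system of complexes of abelian groups such that $\operatorname{holim}_iZ_i^{(\lambda)}$ is acyclic for every cardinal $\lambda$. Suppose that either*

- *$I=\mathbb N$, or*
- *$|I|<\aleph_\omega$ and $(Z_i)$ is a system of complexes of vector spaces over a field $k$.*

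*Then $(H^0Z_i)$ is pro-zero.*

*Proof.* Suppose not. After passing to a cofinal subset, we may assume that $I$ has a least element $0$, and that for every $j$ there is a cocycle $x_j\in Z_j^0$ with nonzero image in $H^0Z_0$.

*The case $I=\mathbb N$.* Put $H_n=H^0Z_n$, and regard $x_n$ as an element of $H_n$. The hypothesis says that
$$\partial:(z_n)\mapsto(z_n-z_{n+1}|_n)$$
is bijective on $\prod_nH_n$ and on $\prod_nH_n^{(\mathbb N)}$.

Let $y_n\in H_n^{(\mathbb N)}$ be $x_n$ placed in the $n$-th summand, and solve $\partial z=y$. By injectivity of $\partial$ on $\prod_nH_n$, the component of $z$ in the $j$-th summand must be
$$(x_j|_0,\dots,x_j|_{j-1},x_j,0,0,\dots).$$
Thus every component of $z_0\in H_0^{(\mathbb N)}$ is nonzero, which is impossible.

*The vector space case.* Choose chain maps $\phi_j:Z_0\to k$ with $\phi_j(x_j|_0)=1$. For a cardinal $\lambda$, consider the inverse system
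$$W_i=\bigoplus_{j\ge i}k^{(\lambda)},$$
with the inclusions as transition maps. The diagonal is cofinal in $I\times I$, so
$$\operatorname{holim}_i(Z_i\otimes_kW_i)\simeq\operatorname{holim}_{i'}\operatorname{holim}_i(Z_i\otimes_kW_{i'})\simeq0.$$

Define chain maps $W_i\to Z_i\otimes_kW_i\to W_i$ as follows. For $w$ in the $j$-th summand of $W_i$, put
$$w\mapsto x_j|_i\otimes w,\qquad z\otimes w\mapsto\phi_j(z|_0)\,w.$$
These maps commute with the transition maps, and their composite is the identity. Consequently $\lim^pW=0$ for all $p\ge0$ and all $\lambda$.

Every inverse system $Y$ of vector spaces is a quotient of such a $W$: choose surjections $k^{(\lambda)}\to Y_j$ and compose them with the transition maps. The kernel $Y'$ satisfies $\lim^pY\cong\lim^{p+1}Y'$ for all $p\ge0$. Iterating and applying Goblot's theorem gives $\lim Y=0$ for every $Y$. This is false for the constant system $k$. ∎

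A morphism in $D(A)$ is *phantom* if its composite with every map from a compact object is zero. We need the following known fact; see [Be, §11] and [Ch].

**Fact 4.3.** *If $|A|\le\aleph_d$ with $d$ finite, every composite of $d+2$ phantom maps in $D(A)$ is zero.*

We recall the deduction. Over a small additive category with at most $\aleph_d$ morphisms, flat modules have projective dimension at most $d+1$ [S], [GJ]. This applies to the flat $D(A)^c$-module $\mathbf yX=\operatorname{Hom}(-,X)|_{D(A)^c}$.

Starting from $X_0=X$, choose triangles $X_{r+1}\to P_r\to X_r\to X_{r+1}[1]$ in which $P_r$ is a coproduct of compact objects and $\mathbf yP_r\to\mathbf yX_r$ is surjective. Then $\mathbf yX_{d+1}$ is projective, so $X_{d+1}$ is a summand of a coproduct of compact objects. Every phantom map out of $X_r$ factors through $X_{r+1}[1]$. Hence a composite of $d+1$ phantoms out of $X$ factors through $X_{d+1}[d+1]$, and one further phantom kills it.

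**Proof of Theorem C(2).** Let $Q$ be the given semi-free resolution. By induction along the well-ordering, every finite subset of its basis lies in a finite subset spanning a subcomplex. These subcomplexes form a directed system $(Q_i)_{i\in I}$ with union $Q$ and $|I|\le\max(\kappa,\aleph_0)$. If $\kappa\le\aleph_0$, we can take $I=\mathbb N$.

Assume $F'$ is fully faithful. Put $N=\bigoplus_C\operatorname{Hom}^\bullet_A(C,A)$, where $C$ runs over representatives of the bounded complexes of finitely generated projective $A$-modules. Apply Lemma 4.1(a) to every $N^{(\lambda)}$, and then apply Lemma 4.2. We find that the system
$$H^0(V_i\otimes_AN)=\bigoplus_C\operatorname{Hom}_{D(A)}(C,V_i)$$
is pro-zero. Thus for each $i$ there is $j\ge i$ such that $V_j\to V_i$ is phantom.

If $|A|<\aleph_\omega$, Fact 4.3 shows that $(V_i)$ is pro-zero in $D(A)$. Then $G$ is fully faithful by Lemma 4.1(b).

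Suppose instead that $A$ is an Artin algebra, with standard duality $(-)^\vee$, and that $(*)$ holds. Since $A=A^{\vee\vee}$,
$$\operatorname{Hom}_{D(A)}(X,A[1])\cong H^{-1}(X\otimes_A^{\mathbf L}A^\vee)^\vee.$$
By Lemma 2.1, this functor of $X$ kills phantom maps. For $j$ as above, the connecting map $V_j\to A[1]$ factors through the phantom map $V_j\to V_i$, so it is zero. Hence $A$ is a summand of $U_j\in\operatorname{thick}(T)$, and Theorem B applies. ∎

## 5. Sharpness

Vanishing results of the following kind are classical in the cohomology of locally finite groups; see [KT] and the references there. We prove what we need.

**Lemma 5.1.** *Let $\Gamma$ be an elementary abelian $2$-group.*

*(a) If $|\Gamma|\ge\aleph_n$, then $H^p(\Gamma,L)=0$ for all $p\le n$ and all free $\mathbb Q\Gamma$-modules $L$.*

*(b) If $|\Gamma|=\aleph_\omega$, then $\mathbb Q\Gamma$ has infinite injective dimension over itself.*

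*Proof.* (a) We use induction on $n$. For $n=0$, an infinite group has no nonzero invariants in a free module.

For $n\ge1$, only $p=n$ needs proof. Write $L=\mathbb Q\Gamma\otimes_{\mathbb Q} W$ and let $f:\Gamma^n\to L$ be a cocycle. Each value of $f$ has finite support in $\Gamma$. Closing up under these supports countably many times gives a subgroup $\Delta$ of cardinality $\aleph_{n-1}$ with $f(\Delta^n)\subseteq\mathbb Q\Delta\otimes W$.

Since $L$ is free over $\mathbb Q\Delta$, induction gives $H^p(\Delta,L)=0$ for $p<n$. By the Hochschild–Serre spectral sequence, restriction is an isomorphism
$$H^n(\Gamma,L)\cong H^n(\Delta,L)^\Gamma.$$
Let $c$ be the image of $[f]$.

Let $\rho:L\to L$ be the $\Delta$-linear projection onto $\mathbb Q\Delta\otimes W$ along the other cosets, and choose $g\in\Gamma\setminus\Delta$. As $\Gamma$ is abelian, $g$ acts on $H^n(\Delta,L)$ through multiplication on $L$. We have $\rho c=c$, $gc=c$ and $\rho g\rho=0$. Hence $c=0$.

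(b) Fix $n$ and a subgroup $\Delta$ of cardinality $\aleph_n$. The trivial module $\mathbb Q$ is the direct limit of the projective $\mathbb Q\Delta$-modules $\mathbb Q[\Delta/\Phi]$, with $\Phi$ finite. A direct limit of projectives over a directed set of cardinality $\aleph_n$ has projective dimension at most $n+1$ [O]. So $d=\operatorname{pd}_{\mathbb Q\Delta}\mathbb Q$ is finite.

Let $\Omega$ be the $d$-th syzygy of $\mathbb Q$ in a resolution by free modules of rank at most $\aleph_n$. It is projective, and $H^d(\Delta,\Omega)\neq0$. Since $\mathbb Q\Gamma$ is free of rank $\aleph_\omega$ over $\mathbb Q\Delta$, it has $\Omega$ as a summand. Thus
$$\operatorname{Ext}^d_{\mathbb Q\Gamma}(\mathbb Q[\Gamma/\Delta],\mathbb Q\Gamma)=H^d(\Delta,\mathbb Q\Gamma)\ne0.$$
By (a), $d>n$. Since $n$ was arbitrary, (b) follows. ∎

Fix such a group $\Gamma$ of cardinality $\aleph_\omega$, and put $\Lambda=\mathbb Q\Gamma$. This ring is a directed union of semisimple rings. It is therefore von Neumann regular, and all its modules are flat.

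**Proof of Theorem C(3a).** Let $A=\Lambda$, and choose an injective resolution $0\to A\to I^0\to I^1\to\cdots$. Put
$$T=\prod_nI^n,\qquad B=\operatorname{End}_A(T).$$
Since $T$ is injective, $(*)$ holds. Every object of $\operatorname{thick}(T)$ has finite injective dimension, so $A\notin\operatorname{thick}(T)$ by Lemma 5.1(b). By Theorem B, $G$ is not even faithful.

Each $I^n$ is a summand of $T$. Hence $Q=\operatorname{Hom}_A(I^\bullet,T)$ is a resolution of ${}_BT$ by finitely generated projectives. In particular, ${}_BT$ has a free resolution with a countable basis.

Use the subcomplexes $Q_n=\operatorname{Hom}_A(\sigma^{\le n}I^\bullet,T)$ in Section 4, where $\sigma^{\le n}$ is the brutal truncation. Then $U_n\cong\sigma^{\le n}I^\bullet$, and $\alpha_n$ is the coaugmentation. So $V_n$ has cohomology only in degree $n$, and $V_{n+1}\to V_n$ is zero on cohomology.

All $A$-modules are flat, so the Künneth formula gives a natural isomorphism
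$$H^*(V_n\otimes_AN)\cong H^*(V_n)\otimes_AH^*(N).$$
Thus the transition maps of $(V_n\otimes_AN)$ are zero on cohomology, and its homotopy limit is acyclic. By Lemma 4.1(a), $F'$ is fully faithful. ∎

**Proof of Theorem C(3b).** Let $A=\mathbb Q$ and
$$B=\begin{pmatrix}\mathbb Q&0\\ \Lambda\oplus\mathbb Q&\Lambda\end{pmatrix},$$
where the summand $\mathbb Q$ in the lower left corner is the trivial $\Lambda$-module. Let $e_1,e_2$ be the diagonal idempotents. That summand is a left submodule $R\subseteq Be_1$, and $R\cong Be_2\otimes_\Lambda^{\mathbf L}\mathbb Q$. Put $T=Be_1/R$, so that $e_1T=\mathbb Q$ and $e_2T=\Lambda$.

Every object of $D(\mathbb Q)$ is represented by a graded vector space $W$ with zero differential. The complex $\Lambda\otimes W$ is the product of its homogeneous components, which are shifted free modules. By Lemma 5.1(a),
$$\mathbf R\mathrm{Hom}_{B^{op}}(R,T\otimes W)=\mathbf R\mathrm{Hom}_\Lambda(\mathbb Q,\Lambda\otimes W)=0.$$
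Thus restriction along $Be_1\to T$ is an isomorphism $G'F'W\to e_1T\otimes W=W$. Its composite with the unit is the identity, so $F'$ is fully faithful.

Write $(-)^*$ for the $\mathbb Q$-linear dual. The composite
$$T^*\otimes_BBe_1\to T^*\otimes^{\mathbf L}_BT\xrightarrow{\ \varepsilon_{\mathbb Q}\ }\mathbb Q$$
is invertible. If $\varepsilon_{\mathbb Q}$ were invertible, we would have
$$0=T^*\otimes_B^{\mathbf L}R=\Lambda^*\otimes_\Lambda\mathbb Q.$$
But the dual of the augmentation embeds the trivial module $\mathbb Q$ in $\Lambda^*$. By flatness, $\mathbb Q=\mathbb Q\otimes_\Lambda\mathbb Q$ embeds in $\Lambda^*\otimes_\Lambda\mathbb Q$. Hence $G$ is not fully faithful. ∎

## 6. Self-compact complexes

**Proof of Theorem D(1).** After shifting, assume that $T$ lies in degrees $[-d,0]$. Let $E=\tau^{\le0}\operatorname{Hom}^\bullet_A(T,T)$. This dg ring lies in degrees $[-d,0]$, and its inclusion in $\operatorname{Hom}^\bullet_A(T,T)$ is a quasi-isomorphism.

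For a dg $E$-module $X$, put
$$C(X)=\operatorname{cone}\bigl(X\to\operatorname{Hom}^\bullet_A(T,X\otimes_ET)\bigr).$$
The functor $C$ commutes with shifts and preserves short exact sequences that split as sequences of graded modules. The hypotheses say that $C(E^{(\lambda)})$ is acyclic for every $\lambda$.

Let $X$ be semi-free, and let $X_{\ge m}$ be the span of its basis elements of degree at least $m$. Since $E$ is nonpositively graded, the differential of a basis element of degree $m$ lies in $X_{\ge m+1}$. So each $X_{\ge m}$ is a dg submodule, and
$$X_{\ge m}/X_{\ge m+1}\cong E^{(\lambda_m)}[-m]$$
for some cardinal $\lambda_m$.

For $m>0$, the complex $C(X)$ therefore has a filtration with the following three factors:

- $C(X_{\ge m})$, which lies in degrees at least $m-d-1$;
- $C(X_{\ge-m}/X_{\ge m})$, which is acyclic because it has a finite filtration with acyclic factors;
- $C(X/X_{\ge-m})$, which lies in degrees at most $d-m-1$.

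Given $n$, take $m>|n|+d+1$. This shows that $H^nC(X)=0$.

Hence $-\otimes_E^{\mathbf L}T:D(E)\to D(A)$ is fully faithful. It preserves coproducts, so it is an equivalence onto $\operatorname{Tria}(T)$. It sends the compact object $E$ to $T$. ∎

**Proof of Theorem D(2).** Let $A$ be the algebra whose modules are the diagrams of vector spaces
$$M_1\xrightarrow{\ c\ }M_2\ \underset{b}{\overset{a}{\rightleftarrows}}\ M_3,\qquad b\circ a=0.$$
Its indecomposable projectives $P_1,P_2,P_3$ have bases $\{e_1,c,ac\}$, $\{e_2,a\}$ and $\{e_3,b,ab\}$. Thus $\dim A=8$. Let $S_i$ be the simple top of $P_i$. We have $\operatorname{rad}P_1\cong\operatorname{rad}P_3\cong P_2$, and there is a minimal resolution
$$0\to P_2\to P_3\to P_2\to S_2\to0.\tag{4}$$
So $A$ has global dimension $2$.

Let $x:P_3\to P_3$ send $e_3$ to $ab$, and form the doubly infinite complex
$$Y=(\cdots\xrightarrow{x}P_3\xrightarrow{x}P_3\xrightarrow{x}\cdots).$$
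At vertex $3$ it is acyclic. At vertex $2$ it has $k$ in every degree and zero differential.

Define $T$ by adjoining to $Y^0$ a one-dimensional space at vertex $1$, which $c$ maps isomorphically onto $(Y^0)_2$. This is a complex of $A$-modules because $x$ vanishes at vertex $2$. Looking at vertex $2$ shows that $H^n(T)\ne0$ for every $n$.

The new vector generates a subcomplex $P_1\subseteq T$ concentrated in degree $0$. The quotient is
$$R=(\cdots\xrightarrow{x}P_3\xrightarrow{0}S_3\hookrightarrow P_3\xrightarrow{x}P_3\xrightarrow{x}\cdots)=R^{<0}\oplus R^{\ge0},$$
with $S_3$ in degree $0$.

The summand $R^{<0}$ is a bounded above complex of copies of $P_3$, so it lies in $\operatorname{Tria}(P_3)$. The summand $R^{\ge0}$ has cohomology $S_2$ in each positive degree and no other cohomology. It is the homotopy colimit of its truncations $\tau^{\le n}R^{\ge0}$, so it lies in $\operatorname{Tria}(S_2)$.

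Let $W$ be a graded vector space and put $M=W\otimes_kT$. Then $\mathbf R\mathrm{Hom}_A(P_3,M)=M_3$ is acyclic. By (4), $\mathbf R\mathrm{Hom}_A(S_2,M)$ is the total complex of
$$0\to M_2\xrightarrow{a}M_3\xrightarrow{b}M_2\to0.$$
This is a short exact sequence of complexes, so its total complex is acyclic.

Therefore $\mathbf R\mathrm{Hom}_A(R,M)=0$, and restriction to $P_1$ gives an isomorphism
$$\mathbf R\mathrm{Hom}_A(T,W\otimes_kT)\xrightarrow{\ \sim\ }M_1=W.$$
Its composite with the unit is the identity of $W$. Hence $-\otimes_kT$ is fully faithful. ∎
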